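\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Cohomology of a quasiconstant operator]{The variational Poisson cohomology of an arbitrary quasiconstant operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
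De Sole and Kac computed the variational Poisson cohomology of a quasiconstant matrix differential operator $K$ in one independent variable, assuming that the leading coefficient of $K$ is invertible and that the field of quasiconstants is linearly closed. We compute it for every quasiconstant $K$, of any rank, over any differential field of characteristic zero, and in any number $D$ of independent variables. The answer is a four term exact sequence. Modulo the classes with a closed density, the cohomology is described by the hook Schur functors of the cokernel of $K$, and it has explicit representatives of Chern--Simons type, of degree at most $(D+1)/2$ in the dependent variables. For operators with constant coefficients we find a sharp range of degrees in which these additional classes are absent. This relies on some commutative algebra, given in the Appendix.
\end{abstract}

\maketitle
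\tableofcontents

\section{Introduction}

Several basic questions about a Hamiltonian operator are questions about its variational Poisson cohomology. In degree $0$ this cohomology consists of the Casimir functionals. In degree $1$ it contains the obstructions to the Lenard--Magri recursion, and in degrees $2$ and $3$ it controls deformations.

We begin with the objects involved. Let $\mc F$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_D$, where $D\geq1$. Let $\mc C$ be its subfield of constants, and let $\mc D=\mc F[\partial_1,\dots,\partial_D]$ be the ring of differential operators. A \emph{quasiconstant operator} is an $\ell\times m$ matrix $K$ over $\mc D$. Let $\mc V$ be an algebra of differential functions in $u_1,\dots,u_\ell$, for instance the algebra $R_\ell$ of differential polynomials over $\mc F$. Adjoining odd differential variables $\theta_1,\dots,\theta_m$ of degree $1$, and letting
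$$
\delta_Ku_j=\sum_iK_{ji}\theta_i\,,\qquad \delta_K\theta_i=0\,,
$$
one obtains the \emph{generalized de Rham complex} $(\tilde\Omega^\bullet(\mc V),\delta_K)$. Its quotient by total derivatives is the \emph{generalized variational complex} $(\Omega^\bullet(\mc V),\delta_K)$. If $K$ is skewadjoint, then it is Hamiltonian, and the latter complex is, up to signs, its variational Poisson complex.

The main theorem of De Sole and Kac \cite[Theorem 11.10]{DSK} gives representatives of the cohomology classes, together with the formula
\begin{equation}\label{eq:dsk}
\dim_{\mc C}H^k(\Omega^\bullet(\mc V),\delta_K)=\binom{N\ell}{k+1}\,.
\end{equation}
It assumes that $D=1$, that $\mc F$ is linearly closed, that $\mc V$ is normal, and that $K$ is a square matrix of order $N$ with invertible leading coefficient.

Constant non-degenerate operators of hydrodynamic type had been treated earlier by Getzler \cite{Get}. The Lie superalgebra structure of the cohomology, and a bound on its dimension when $\mc F=\mc C$, were found in \cite{DSK2}, again for an invertible leading coefficient. The affine and Virasoro brackets, which are not quasiconstant, are treated in \cite{BaDSK}. For $D>1$, Carlet, Casati and Shadrin \cite{CCS} computed the cohomology of the scalar operator $\partial_D$, and Casati \cite{Cas2} put the answer in closed form. Some components of low differential degree for $\ell=D=2$ are found in \cite{Cas1}. For degenerate operators of hydrodynamic type with two or three components and $D=1$, Savoldi \cite{Sav} found non-trivial deformations depending on arbitrary functions. Finally, when $K$ is the gradient, or the exterior derivative of $p$-forms, $\delta_K$ is the BRST differential of an abelian gauge theory (for $p$-forms, without the ghosts of ghosts). The local cohomology of these theories is known \cite{DTV,BDK,DHTV,BBH,Kna}.

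In the present paper we remove all the restrictions on the quasiconstant operator $K$, on the differential field $\mc F$, and on $D$. Let $\mc M$ be the cokernel of $K$, that is, the $\mc D$-module with generators $\theta_i$ and relations $\sum_iK_{ji}\theta_i=0$. Let $\mc Z=\{f\in\mc V\mid\delta_Kf=0\}$. Let $L_{a,k}$ be the Schur functor of $\mc M$ attached to the hook partition $(a,1^k)$. For a $\mc D$-module $Y$, let $h^p(Y)$ be its de Rham cohomology, so that $h^D(Y)=\tint Y:=Y/\sum_i\partial_iY$. Our main result, Theorem \ref{thm:main}, is the exact sequence
\begin{equation}\label{eq:main}
\begin{split}
0\to\bigoplus_{a\geq1}h^{D-2a}(L_{a,k})
&\xrightarrow{\ \alpha_k\ }\tint\big(\mc Z\otimes\Lambda^k\mc M\big)
\xrightarrow{\ \beta_k\ }H^k(\Omega^\bullet(\mc V),\delta_K)\\
&\xrightarrow{\ \gamma_k\ }\bigoplus_{a\geq1}h^{D-2a+1}(L_{a,k})\to0\,,
\end{split}
\end{equation}
with explicit formulas for $\alpha_k$ and for cocycles lifting the last term. In particular, whatever the order and the rank of $K$, every class is the sum of a class with a $\delta_K$-closed density and a class of degree at most $(D+1)/2$ in the $u$'s.

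The sequence \eqref{eq:main} holds for $R_\ell$, and more generally for every algebra $\mc V$ which satisfies the Poincar\'e lemma both in all directions and along the image of $K$. We call such algebras \emph{$K$-normal}. For the operators of \cite{DSK}, all normal algebras are $K$-normal. For degenerate $K$ we show that normality alone is not enough.

When $D=1$ and $\mc F$ is linearly closed, we have $\mc M\simeq\mc F^d\oplus\mc D^r$. For every square matrix $K$, the sequence \eqref{eq:main} then gives
\begin{equation}\label{eq:one}
H^k(\Omega^\bullet(R_\ell),\delta_K)\simeq
\mc C^{\binom d{k+1}}\oplus\bigoplus_{j=0}^k\Omega^j(R_r)^{\oplus\binom d{k-j}}\,.
\end{equation}
Formula \eqref{eq:dsk} is the case $r=0$, $d=N\ell$.

In Section \ref{sec:2} we define the complexes. In Section \ref{sec:3} we attach to an arbitrary $K$ a connection, a curvature and a Chern--Weil homomorphism. The use of the Weil algebra and of descent equations is borrowed from gauge theory \cite{DTV,DHTV,BBH}. Likewise, Lemma \ref{lem:key} extends to all $K$ the ``covariant Poincar\'e lemma'' of \cite{BDK,DHTV} for abelian gauge fields. Computing horizontal cohomology from a free presentation is also a known idea, see \cite{Ver}.

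In Section \ref{sec:4} we prove \eqref{eq:main} and \eqref{eq:one}. As in \cite{DSK}, the first step is the cohomology of $\tilde\Omega^\bullet(\mc V)$. We then consider constant coefficients, over an algebraically closed field. Let $d$ be the dimension of the largest finite-dimensional submodule of $\mc M$, and suppose that every first order element of $\mc D$ has a finite-dimensional kernel on $\mc M$. We prove that $\beta_k$ is bijective for
$$
k\geq d+2D-2\,,
$$
and that this bound is sharp. For homogeneous $K$ not satisfying the assumption, $\beta_k$ is never surjective. The proof uses a depth estimate established in the Appendix. Operators whose coefficients depend on $u$ are not considered in this paper.

By a \emph{module} we mean a left $\mc D$-module. Tensor products, symmetric powers and exterior powers are taken over $\mc F$, and the $\partial_i$ act on them by the Leibniz rule.

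\section{Algebras of differential functions and generalized variational complexes}\label{sec:2}

\subsection{de Rham cohomology of modules}

Let $\Lambda_x=\bigoplus_p\Lambda_x^p$ be the exterior algebra over $\mc F$ on odd generators $dx_1,\dots,dx_D$. For a module $Y$, let $h^p(Y)$ be the cohomology of $\Lambda_x\otimes Y$ with respect to $d_x=\sum_idx_i\,\partial_i$. It is a vector space over $\mc C$, and it is zero unless $0\leq p\leq D$. For $\omega\in\Lambda_x\otimes Y$, we denote by $\tint\omega\in\tint Y$ the class of the coefficient of $dx_1\cdots dx_D$ in $\omega$. This identifies $h^D(Y)$ with $\tint Y$.

We call a module $P$ \emph{acyclic} if $h^p(P\otimes Y)=0$ for all $p<D$ and all modules $Y$. This property passes to direct sums, to direct summands, and to tensor products with arbitrary modules.

\begin{lemma}\label{lem:acyclic}
\begin{enumerate}[(a)]
\item Free modules are acyclic.
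\item If $0\to X\to P^0\to P^1\to\cdots$ is exact and all $P^q$ are acyclic, then $X$ is acyclic.
\item Let $P^\bullet=(P^0\to P^1\to\cdots)$ be a complex of acyclic modules. Then $\tint$ induces isomorphisms
$$
H^{D+k}(\Lambda_x\otimes P^\bullet)\simeq H^k(\tint P^\bullet)\,,
$$
where on the left we take the total complex. If all $H^q(P^\bullet)$ are also acyclic, the natural map $\tint H^k(P^\bullet)\to H^k(\tint P^\bullet)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in\mb Z_+^D$ and $y\in Y$, the element $\partial^n(1\otimes y)\in\mc D\otimes Y$ equals $\partial^n\otimes y$ plus terms of lower order in the first factor. Hence $\mc D\otimes Y$ is free over the polynomial ring $\mc C[\partial_1,\dots,\partial_D]$. The Koszul complex of a free module has cohomology only in the top degree, and (a) follows.

For (b), let $X^q$ be the kernel of $P^q\to P^{q+1}$, so that $X^0=X$. The sequence $0\to X^q\to P^q\to X^{q+1}\to0$ gives $h^p(X^q\otimes Y)\simeq h^{p-1}(X^{q+1}\otimes Y)$ for $p<D$. Repeating this, we reach a negative degree, where the cohomology is zero.

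For (c), consider the two spectral sequences of the double complex $\Lambda_x\otimes P^\bullet$. The one beginning with $d_x$ has first term $h^p(P^q)$. The other has second term $h^p(H^q(P^\bullet))$. Under the respective assumptions, these vanish for $p\neq D$.
\end{proof}

\subsection{The complexes $\tilde\Omega^\bullet(\mc V)$ and $\Omega^\bullet(\mc V)$}

Let $U$ be the free module on $u_1,\dots,u_\ell$. The elements $u_j^{(n)}=\partial^nu_j$, $n\in\mb Z_+^D$, form a basis of $U$ over $\mc F$, and $R=R_\ell=S(U)$ is the algebra of differential polynomials.

An \emph{algebra of differential functions} is a commutative algebra $\mc V\supset R$ to which the derivations $\partial_i$ and $\partial/\partial u_j^{(n)}$ are extended, subject to two conditions. First, each element is killed by all but finitely many $\partial/\partial u_j^{(n)}$. Second, the commutation relations are those of $R$: each of the two families is commutative, and $[\partial/\partial u_j^{(n)},\partial_i]=\partial/\partial u_j^{(n-e_i)}$. Here $e_i$ is the $i$-th unit vector, and the right-hand side is zero if $n_i=0$.

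Given a homomorphism of modules $\varphi:U\to Y$, define an odd $\mc F$-linear derivation of $\mc V\otimes\Lambda Y$ by
$$
\delta_\varphi(f\omega)=\sum_{j,n}\frac{\partial f}{\partial u_j^{(n)}}\,\varphi(u_j^{(n)})\,\omega\,,\qquad f\in\mc V,\ \omega\in\Lambda Y\,.
$$
The commutation relations show that $\delta_\varphi^2=0$ and $[\delta_\varphi,\partial_i]=0$.

Let $\Theta$ be the free module on $\theta_1,\dots,\theta_m$. We regard $K$ as the homomorphism $U\to\Theta$, $u_j\mapsto\sum_iK_{ji}\theta_i$, and we let
$$
\tilde\Omega^k(\mc V)=\mc V\otimes\Lambda^k\Theta\,,\qquad \Omega^k(\mc V)=\tint\tilde\Omega^k(\mc V)\,,
$$
with the differential $\delta_K$. For $D=1$ and $m=\ell$, these are the complexes of \cite[Sections 9 and 10]{DSK}, where a polynomial in the $\theta_i^{(n)}$ is written as a skewsymmetric array. In the notation $\Omega^j(R_r)$ of \eqref{eq:one}, there are $r$ even and $r$ odd variables.

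We denote by $\mc N$, $\mc B$, $\mc M$ the kernel, image and cokernel of $K$. They fit in exact sequences
\begin{equation}\label{eq:ses}
0\to\mc N\to U\to\mc B\to0\,,\qquad 0\to\mc B\to\Theta\to\mc M\to0\,.
\end{equation}

\subsection{$K$-normal algebras}

Let $\mc H^q=H^q(\mc V\otimes\Lambda\mc B,\delta_K)$ be the de Rham cohomology of $\mc V$ along the image of $K$. In particular, $\mc H^0=\mc Z$.

\begin{definition}\label{def:normal}
The algebra $\mc V$ is \emph{$K$-normal} if
\begin{enumerate}[(i)]
\item the cohomology of $(\mc V\otimes\Lambda U,\delta_{\mathrm{id}})$ is $\mc F$, in degree $0$;
\item $\mc H^q=0$ for all $q>0$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:poly}
The algebra $R$ is $K$-normal for every $K$, and $\mc Z=S(\mc N)$. Indeed, choose a decomposition $U=\mc N\oplus U'$ over $\mc F$. Then $R\otimes\Lambda\mc B$ is the tensor product of $S(\mc N)$ with the polynomial de Rham complex $S(U')\otimes\Lambda U'$, whose cohomology is $\mc F$. The same applies to $S(U)\otimes\Lambda U$.
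\end{example}

\begin{example}
Let $\mc F=\mc C=\mb R$. The algebra of smooth functions of finitely many $u_j^{(n)}$, and the algebra $C^\infty(\mb R^\ell)[u_j^{(n)}\mid n\neq0]$, are $K$-normal for every $K$. To see this, take as coordinates a basis of $U$ containing bases of both $\mc N$ and $\sum_j\mb Ru_j$. The two complexes in Definition \ref{def:normal} become de Rham complexes in a subset of the coordinates, and the usual homotopy formula applies.
\end{example}

\begin{example}\label{ex:normal}
If $\mc N=0$, then $\mc B\simeq U$, so (i) implies (ii) and $\mc Z=\mc F$. For $D=1$, a normal algebra in the sense of \cite[Section 8.3]{DSK}, with field of quasiconstants $\mc F$, contains $R$ and satisfies (i); see \cite{BDSK} and \cite[Section 8.3]{DSK}. It is therefore $K$-normal whenever $\mc N=0$.
\end{example}

\section{The Weil algebra of the cokernel of $K$}\label{sec:3}

\subsection{The hook modules $L_{a,k}$}

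Let $W$ be the free commutative superalgebra over $\mc F$ on two copies of $\mc M$: an odd copy, with elements $y$, and an even copy, with elements $\bar y$. Thus
$$
W=\bigoplus_{a,k\geq0}W^{a,k}\,,\qquad W^{a,k}=S^a\mc M\otimes\Lambda^k\mc M\,.
$$
Let $W_+$ be the sum of the terms with $a+k>0$. Define odd $\mc F$-linear derivations $\kappa$ and $\iota$ of $W$ by
$$
\kappa y=\bar y\,,\quad\kappa\bar y=0\,,\qquad\iota\bar y=y\,,\quad\iota y=0\,.
$$
They commute with the $\partial_i$. For $a\geq1$ and $k\geq0$, we let
$$
L_{a,k}=\iota W^{a,k}\subset W^{a-1,k+1}\,,\qquad L=\bigoplus_{a,k}L_{a,k}\,.
$$
This is a standard realization of the Schur functor of shape $(a,1^k)$. For example, $L_{1,k}=\Lambda^{k+1}\mc M$ and $L_{a,0}\simeq S^a\mc M$. We have $\kappa^2=\iota^2=0$, and $\kappa\iota+\iota\kappa$ acts on $W^{a,k}$ as the scalar $a+k$. Consequently,
\begin{equation}\label{eq:split}
W_+=L\oplus\kappa L\ \text{ as modules, and $\kappa$ is injective on $L$.}
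\end{equation}

\subsection{The Chern--Weil homomorphism}

If $g$ is an $\mc F$-linear map between two modules, then so is $[\partial_i,g]=\partial_i\circ g-g\circ\partial_i$. The operations $[\partial_i,\cdot\,]$ commute with each other.

Choose an $\mc F$-linear section $s:\mc M\to\Theta$ of the projection. The maps $[\partial_i,s]$ take values in $\mc B$, so we can choose $\mc F$-linear maps $A_i:\mc M\to U$ with
\begin{equation}\label{eq:A}
K\circ A_i=[\partial_i,s]\,.
\end{equation}
Define the \emph{connection} and the \emph{curvature} by
$$
A(y)=\sum_idx_i\,A_i(y)\,,\qquad F(y)=\sum_{i,j}dx_idx_j\,[\partial_i,A_j](y)\,,\qquad y\in\mc M\,.
$$
Since $K\circ[\partial_i,A_j]=[\partial_i,[\partial_j,s]]$ is symmetric in $i$ and $j$, we have $F(y)\in\Lambda_x^2\otimes\mc N$.

We extend $\kappa$ and $\delta_K$ to odd derivations of the commutative superalgebras $\Lambda_x\otimes W$ and $\Lambda_x\otimes\tilde\Omega^\bullet(R)$, vanishing on $\Lambda_x$. They anticommute with $d_x$. Let
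$$
\Phi:\Lambda_x\otimes W\to\Lambda_x\otimes\tilde\Omega^\bullet(R)\,,\qquad
\Phi(y)=s(y)+A(y)\,,\quad\Phi(\bar y)=F(y)\,,
$$
be the homomorphism of superalgebras which is the identity on $\Lambda_x$.

\begin{lemma}\label{lem:cw}
We have $(d_x+\delta_K)\circ\Phi=\Phi\circ(d_x+\kappa)$.
\end{lemma}

\begin{proof}
Both sides are derivations along $\Phi$, and they agree on $\Lambda_x$. It remains to compare them on $y$ and $\bar y$. By \eqref{eq:A},
$$
(d_x+\delta_K)\Phi(y)-\Phi(d_xy)=\sum_idx_i\big([\partial_i,s]-K\circ A_i\big)(y)+F(y)=\Phi(\kappa y)\,.
$$
Since $F(y)$ has coefficients in $\mc N$, we have $\delta_KF(y)=0$. Therefore
$$
(d_x+\delta_K)\Phi(\bar y)-\Phi(d_x\bar y)=\sum_{h,i,j}dx_hdx_idx_j\,[\partial_h,[\partial_i,A_j]](y)=0\,.\qedhere
$$
\end{proof}

For a module $Y$ and $a\geq0$, define the $\Lambda_x$-linear map
$$
F^a:\Lambda_x\otimes S^a\mc M\otimes Y\to\Lambda_x\otimes S^a\mc N\otimes Y
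$$
by $y_1\cdots y_a\otimes v\mapsto F(y_1)\cdots F(y_a)\otimes v$. By the last displayed identity in the proof above, it commutes with $d_x$.

\begin{lemma}\label{lem:key}
The induced map
$$
F^a:h^{p-2a}(S^a\mc M\otimes Y)\to h^p(S^a\mc N\otimes Y)
$$
is bijective for $p<D$ and injective for $p=D$. It does not depend on the choice of $s$ and $A_i$.
\end{lemma}

\begin{proof}
For $a=0$ the map is the identity. Let $a=1$. After tensoring with $Y$, the sequences \eqref{eq:ses} give connecting maps
\begin{equation}\label{eq:conn}
h^{p-2}(\mc M\otimes Y)\to h^{p-1}(\mc B\otimes Y)\to h^p(\mc N\otimes Y)\,.
\end{equation}
Since $\Theta$ is acyclic, the first map is bijective for $p\leq D$. Since $U$ is acyclic, the second is bijective for $p<D$ and injective for $p=D$. If $z\in\Lambda_x^{p-2}\otimes\mc M\otimes Y$ and $d_xz=0$, then
$$
d_x(sz)=\sum_idx_i\,[\partial_i,s]z=K\Big(\sum_idx_i\,A_iz\Big)\,,\qquad d_x\Big(\sum_idx_i\,A_iz\Big)=F^1z\,.
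$$
Hence the composition \eqref{eq:conn} is $F^1$, which proves the lemma for $a=1$.

For general $a$, apply $F^1$ to one tensor factor at a time. We obtain a map
$$
h^{p-2a}(\mc M^{\otimes a}\otimes Y)\to h^p(\mc N^{\otimes a}\otimes Y)\,,
$$
composed of $a$ maps with targets in degrees $p-2a+2,\dots,p-2,p$. By the case $a=1$, it is independent of the choices, bijective for $p<D$, and injective for $p=D$. It commutes with permutations of the factors, because $2$-forms are central in $\Lambda_x$. Taking coinvariants of the symmetric group is exact in characteristic zero, and this gives the claim.
\end{proof}

\section{Computation of the variational Poisson cohomology}\label{sec:4}

\subsection{Cohomology of the generalized de Rham complex}

\begin{proposition}\label{prop:basic}
For any algebra of differential functions $\mc V$, multiplication induces an isomorphism of graded modules
$$
\mc H^\bullet\otimes\Lambda^\bullet\mc M\simeq H^\bullet(\tilde\Omega^\bullet(\mc V),\delta_K)\,.
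$$
If $\mc V$ is $K$-normal, then $H^k(\tilde\Omega^\bullet(\mc V),\delta_K)\simeq\mc Z\otimes\Lambda^k\mc M$.
\end{proposition}

\begin{proof}
Multiplication gives a homomorphism of modules from $\mc H^\bullet\otimes\Lambda\Theta$ to $H^\bullet(\tilde\Omega^\bullet(\mc V),\delta_K)$. If $c\in\mc V\otimes\Lambda^q\mc B$ is closed, $u\in U$ and $\omega\in\Lambda\Theta$, then $c\,K(u)\,\omega=\pm\delta_K(uc\,\omega)$. Hence this homomorphism factors through $\mc H^\bullet\otimes\Lambda\mc M$. The decomposition $\Theta=\mc B\oplus s(\mc M)$ identifies $\tilde\Omega^\bullet(\mc V)$, as a complex of vector spaces, with $(\mc V\otimes\Lambda\mc B)\otimes\Lambda\mc M$, where the second factor has zero differential. So the induced map is bijective.
\end{proof}

For $K$-normal $\mc V$, the quotient map $\tilde\Omega^\bullet(\mc V)\to\Omega^\bullet(\mc V)$ thus induces a map
$$
\beta_k:\tint\big(\mc Z\otimes\Lambda^k\mc M\big)\to H^k(\Omega^\bullet(\mc V),\delta_K)\,.
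$$
Its image consists of the classes which have a $\delta_K$-closed density.

\subsection{Cohomology of the generalized variational complex}

\begin{theorem}\label{thm:main}
Let $\mc F$ be a field of characteristic zero with $D$ commuting derivations, and let $K$ be any $\ell\times m$ matrix over $\mc D$. Let $\mc V$ be a $K$-normal algebra of differential functions, for example $\mc V=R_\ell$. Let $k\geq0$.
\begin{enumerate}[(a)]
\item The map $\beta_k$ is part of a canonical exact sequence \eqref{eq:main} of vector spaces over $\mc C$.
\item If $z\in\Lambda_x^{D-2a}\otimes L_{a,k}$ and $d_xz=0$, then $\alpha_k[z]=\tint F^a(\kappa z)$.
\item If $z\in\Lambda_x^{D-2a+1}\otimes L_{a,k}$ and $d_xz=0$, then $\chi(z):=\tint\Phi(z)$ is a cocycle in $\Omega^k(R)$. It is homogeneous of degree $a$ in the $u_j^{(n)}$, and $\gamma_k[\chi(z)]=[z]$.
\end{enumerate}
\end{theorem}

Explicitly, a term $\eta\,\bar v_1\cdots\bar v_{a-1}\,y_0\cdots y_k$ of $z$, where $\eta\in\Lambda_x^{D-2a+1}$ and $v_i,y_j\in\mc M$, contributes to $\chi(z)$ the element
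\begin{equation}\label{eq:cs}
\sum_{j=0}^k\tint\eta\,F(v_1)\cdots F(v_{a-1})\,s(y_0)\cdots A(y_j)\cdots s(y_k)\,.
\end{equation}

\begin{proof}
We first treat differential polynomials, and then reduce the general case to them.

\emph{Step 1: two spectral sequences.}
Let $\mc V=R$. Write $\tilde\Omega^\bullet(R)=\mc F\oplus\tilde\Omega_+^\bullet$, where $\tilde\Omega_+^\bullet$ is the sum of the $S^aU\otimes\Lambda^q\Theta$ with $a+q>0$. The summand $\mc F$ contributes $\tint\mc F$ to both the source and the target of $\beta_0$, so we may discard it.

Each $S^aU\otimes\Lambda^q\Theta$ with $a+q>0$ is a direct summand of $U^{\otimes a}\otimes\Theta^{\otimes q}$, hence it is acyclic. By Lemma \ref{lem:acyclic}(c),
$$
H^k(\tint\tilde\Omega_+^\bullet)\simeq H^{D+k}(G)\,,\qquad\text{where }\ G=(\Lambda_x\otimes\tilde\Omega_+^\bullet,\ d_x+\delta_K)\,.
$$
Filter $G$ by the degree $p$ in the $dx_i$. By Proposition \ref{prop:basic} and Example \ref{ex:poly}, the resulting spectral sequence has
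$$
E_2^{p,q}=\bigoplus_{a\,:\,a+q>0}h^p(S^a\mc N\otimes\Lambda^q\mc M)\,.
$$
It lives in the columns $0\leq p\leq D$, and its edge map $E_2^{D,k}\to H^{D+k}(G)$ is $\beta_k$.

Next, let $G'=(\Lambda_x\otimes W_+,\ d_x+\kappa)$. Give $\Lambda_x^i\otimes W^{a,q}$ the bidegree $(p,q)=(i+2a,q)$, and filter $G'$ by $p$. The differentials $d_x$ and $\kappa$ have bidegrees $(1,0)$ and $(2,-1)$. Hence the spectral sequence of $G'$ has
$$
{}'E_2^{p,q}=\bigoplus_{a\,:\,a+q>0}h^{p-2a}(S^a\mc M\otimes\Lambda^q\mc M)\,,\qquad d_2=\kappa\,.
$$
By \eqref{eq:split},
\begin{equation}\label{eq:E2}
{}'E_2=h^\bullet(L)\oplus\kappa\,h^\bullet(L)\,,\quad\text{and $\kappa$ is injective on $h^\bullet(L)$.}
\end{equation}
In particular, $({}'E_2,\kappa)$ is exact. The summand $h^i(L_{a,k})$ has bidegree $(i+2a-2,\,k+1)$.

By Lemma \ref{lem:cw}, $\Phi:G'\to G$ is a map of complexes. It sends bidegree $(p,q)$ into the sum of the bidegrees $(p+j,q-j)$, where $j\geq0$ counts the factors $A(y)$. Thus it preserves the filtrations. Only the part with $j=0$ contributes to the induced map $\Phi_2:{}'E_2\to E_2$, so $\Phi_2$ is the direct sum of the maps $F^a$. By Lemma \ref{lem:key},
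\begin{equation}\label{eq:Phi2}
\Phi_2\ \text{ is bijective for $p<D$ and injective for $p=D$,}
\end{equation}
and it does not depend on the choices made.

\emph{Step 2: the term $E_3$.}
Let $p\leq D-2$, and let $e\in E_2^{p,q}$ satisfy $d_2e=0$. By \eqref{eq:Phi2}, we have $e=\Phi_2e'$ for some $e'$, and the equality $\Phi_2\kappa e'=0$ forces $\kappa e'=0$. By \eqref{eq:E2}, $e'=\kappa e''$ for some $e''$, so $e=d_2\Phi_2e''$. Hence $E_3^{p,q}=0$ for $p\leq D-2$.

On the column $p=D-1$ the differential $d_2$ vanishes. Therefore \eqref{eq:E2} and \eqref{eq:Phi2} give
$$
E_3^{D-1,k+1}\simeq{}'E_2^{D-1,k+1}\big/\kappa\big({}'E_2^{D-3,k+2}\big)\simeq\bigoplus_{a\geq1}h^{D-2a+1}(L_{a,k})\,.
$$
In the same way, $E_3^{D,k}$ is the cokernel of the injective map
$$
\alpha_k:=\Phi_2\circ\kappa:\ \bigoplus_{a\geq1}h^{D-2a}(L_{a,k})\to E_2^{D,k}\,.
$$
Since $E_3$ occupies two adjacent columns, $E_3=E_\infty$. We get an exact sequence
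$$
0\to E_3^{D,k}\to H^{D+k}(G)\xrightarrow{\ \gamma_k\ }E_3^{D-1,k+1}\to0\,,
$$
which proves (a) and (b) for $R$.

Let $z$ be as in (c). Then $\kappa z$ has $p=D+1$, so $\Phi(\kappa z)=0$. By Lemma \ref{lem:cw}, $\Phi(z)$ is a cocycle of $G$. It has filtration degree at least $D-1$, and its class in $E_2^{D-1,k+1}$ is $\Phi_2[z]$. Its component of degree $D$ in the $dx_i$ is the part with exactly one factor $A$, which gives \eqref{eq:cs}. This proves (c) for $R$.

\emph{Step 3: an arbitrary $K$-normal algebra.}
Let $\bar{\mc V}=\mc V/R$ and $\bar{\mc Z}=\mc Z/S(\mc N)$. Both $\mc V$ and $R$ are $K$-normal, so the quotient complexes yield exact sequences of modules
\begin{gather*}
0\to\bar{\mc V}\to\bar{\mc V}\otimes U\to\bar{\mc V}\otimes\Lambda^2U\to\cdots\,,\\
0\to\bar{\mc Z}\to\bar{\mc V}\to\bar{\mc V}\otimes\mc B\to\bar{\mc V}\otimes\Lambda^2\mc B\to\cdots\,.
\end{gather*}
By Lemma \ref{lem:acyclic}(b), the first sequence shows that $\bar{\mc V}$ is acyclic. The second then shows that $\bar{\mc Z}$ is acyclic.

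The complex $P^\bullet=\tilde\Omega^\bullet(\mc V)/\tilde\Omega^\bullet(R)$ has terms $\bar{\mc V}\otimes\Lambda^k\Theta$ and, by Proposition \ref{prop:basic}, cohomology $\bar{\mc Z}\otimes\Lambda^k\mc M$. All these modules are acyclic. The vanishing of their $h^{D-1}$ implies that the sequence $0\to\Omega^\bullet(R)\to\Omega^\bullet(\mc V)\to\tint P^\bullet\to0$ is exact, and that the top row of the following commutative diagram is a short exact sequence:
$$
\begin{array}{ccccc}
\tint(S(\mc N)\otimes\Lambda^k\mc M)&\to&\tint(\mc Z\otimes\Lambda^k\mc M)&\to&\tint(\bar{\mc Z}\otimes\Lambda^k\mc M)\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
H^k(\Omega^\bullet(R))&\to&H^k(\Omega^\bullet(\mc V))&\to&H^k(\tint P^\bullet)\,.
\end{array}
$$
The right vertical map is bijective by Lemma \ref{lem:acyclic}(c). Hence the second map of the bottom row is surjective for every $k$. By the long exact sequence in cohomology, the bottom row is then a short exact sequence too. The snake lemma shows that the inclusion $R\subset\mc V$ induces isomorphisms on the kernel and on the cokernel of $\beta_k$. All three assertions for $\mc V$ now follow from those for $R$.
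\end{proof}

\begin{remark}\label{rem:normal}
For $D=1$, $K$-normality cannot be replaced by normality. Let $\mc F=\mc C=\mb C$ and $\mc V=R_2[u_1^{-1},\log u_1,e^{u_1u_2}]$. This algebra is normal. Indeed, $\partial/\partial u_1$ is surjective on $\mc V_1=\mb C[u_1^{\pm1},\log u_1]$, the derivation $\partial/\partial u_2$ is surjective on $\mc V_1[u_2,e^{u_1u_2}]$, and the other variables enter polynomially.

For $K=\mathrm{diag}(1,0)$ the module $\mc M=\mc D\theta_2$ is free, so \eqref{eq:main} would make $\beta_1$ surjective. Applied to the cocycle $\tint u_1^{-1}e^{u_1u_2}\theta_1$, this would give $f\in\mc V$ with $\delta f/\delta u_1=u_1^{-1}e^{u_1u_2}$. Setting $u_2=1$ and $u_j^{(n)}=0$ for $n>0$, we would get an elementary antiderivative of $e^{u_1}/u_1$, and there is none.
\end{remark}

\begin{remark}
In Steps 1 and 2, the assumption that $\mc F$ is a field serves only to split the sequences \eqref{eq:ses} over $\mc F$. So, for $\mc V=R$, the theorem holds over any commutative differential $\mb Q$-algebra $\mc F$ over which $\mc M$ is projective. This covers all constant coefficient operators over $\mb R[x_1,\dots,x_D]$ or $C^\infty(\mb R^D)$. Some such condition is needed. For $\mc F=\mb Q[x]$ and $K=x$, the cocycles $\tint u^a\theta$ are non-trivial for all $a$, although $D=1$ and $\mc N=0$.
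\end{remark}

\subsection{Explicit description for one independent variable}

Let $D=1$ and $m=\ell$. Since $\mc D$ is a left and right principal ideal domain, $\mc M\simeq\mc T\oplus\mc D^r$, where the torsion submodule $\mc T$ has finite dimension $d$ over $\mc F$. The module $\mc N$ is free of rank $r$.

\begin{theorem}\label{thm:one}
Let $K$ be any $\ell\times\ell$ matrix over $\mc F[\partial]$, and let $k\geq0$.
\begin{enumerate}[(a)]
\item For every algebra of differential functions $\mc V$, with no further assumption, there is an exact sequence
$$
0\to\tint\tilde H^k\to H^k(\Omega^\bullet(\mc V),\delta_K)\to h^0(\tilde H^{k+1})\to0\,,
$$
where $\tilde H^k=\bigoplus_q\mc H^q\otimes\Lambda^{k-q}\mc M$.
\item If $\mc V$ is $K$-normal and $\mc F$ is linearly closed, then
$$
H^k(\Omega^\bullet(\mc V),\delta_K)\simeq\mc C^{\binom d{k+1}}\oplus\bigoplus_{j=0}^k\Big(\tint\big(\mc Z\otimes\Lambda^j(\mc D^r)\big)\Big)^{\oplus\binom d{k-j}}\,.
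$$
For $\mc V=R_\ell$ this is formula \eqref{eq:one}.
\item Under the assumptions of (b), this space is finite-dimensional if and only if the Dieudonn\'e determinant of $K$ is non-zero. In that case its dimension is $\binom{\deg\det K}{k+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the long exact sequence argument of \cite{DSK}. The map $\partial$ is injective on $\tilde\Omega^q(\mc V)$ for $q\geq1$. Hence $H^k(\Omega^\bullet(\mc V))\simeq H^{k+1}(\Lambda_x\otimes\tilde\Omega^\bullet(\mc V))$ for $k\geq0$. Up to a shift, the last complex is the cone of $\partial$ acting on $\tilde\Omega^\bullet(\mc V)$. Its long exact sequence and Proposition \ref{prop:basic} give (a).

Let $\mc F$ be linearly closed. Then $\tint\mc F=0$, and a system $v'+Qv=0$ with $Q$ a $d\times d$ matrix over $\mc F$ has $d$ solutions independent over $\mc C$ \cite[Appendix A.3]{DSK}. Such solutions are also independent over $\mc F$, so $\mc T\simeq\mc F^d$ as a module. Therefore
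$$
\Lambda^n\mc M\simeq\bigoplus_{j=0}^n\Lambda^j(\mc D^r)^{\oplus\binom d{n-j}}\,.
$$
The summands with $j\geq1$ are acyclic, so $h^0(\Lambda^{k+1}\mc M)$ has dimension $\binom d{k+1}$. For $D=1$, this space is the last term of \eqref{eq:main}, and the first term is zero. This proves the formula in (b). For $\mc V=R_\ell$ we have $\mc Z=S(\mc N)\simeq R_r$, which gives \eqref{eq:one}.

Elementary row operations do not change $\mc M$, and they change $\det K$ at most by a sign. Bringing $K$ to row echelon form, we see that $\det K\neq0$ if and only if $r=0$. In that case both $d$ and $\deg\det K$ equal the sum of the orders of the diagonal entries. Moreover $\mc Z=\mc F$, so only the first summand in (b) survives.

Finally, let $r>0$. By Step 3 above, $H^k(\Omega^\bullet(R))$ embeds in $H^k(\Omega^\bullet(\mc V))$, and by \eqref{eq:one} it contains $\Omega^k(R_r)$. If $w$ and $\theta$ are an even and an odd variable of the latter, the elements $\tint w^n\theta\theta'\cdots\theta^{(k-1)}$, $n\geq1$, have linearly independent variational derivatives with respect to $w$. Hence $\Omega^k(R_r)$ is infinite-dimensional.
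\end{proof}

\begin{remark}
Suppose that $K$ has order $N$ and invertible leading coefficient. Then $r=0$ and $d=N\ell$, so Example \ref{ex:normal} and part (c) give \eqref{eq:dsk} for all normal $\mc V$. We can take for $s(\mc M)$ the span of the $\theta_i^{(n)}$ with $n<N$. Then $A_1(\mc M)\subset\sum_j\mc Fu_j$, and the cocycles \eqref{eq:cs} have the form found in \cite[Theorem 11.10]{DSK}.
\end{remark}

\subsection{Operators with constant coefficients}

From now on $\mc F=\mc C$, and $D$ is arbitrary. Then $\mc D$ is a commutative polynomial ring, and $h^p(Y)=\Tor^{\mc D}_{D-p}(\mc F,Y)$. The first two examples show how known results fit in \eqref{eq:main}.

\begin{example}
Suppose that $\mc N=0$. By Lemma \ref{lem:key}, $h^p(\mc M\otimes Y)=0$ for all $Y$ and $p\leq D-2$. So \eqref{eq:main} reduces to
$$
0\to\tint\Lambda^k\mc M\to H^k(\Omega^\bullet(\mc V),\delta_K)\to h^{D-1}(\Lambda^{k+1}\mc M)\to0\,.
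$$
For $K=\partial_D$ we have $\mc M=\mc F[\partial_1,\dots,\partial_{D-1}]$, and the last term is $\tint\Lambda^{k+1}\mc M$. This is the main theorem of \cite{CCS}.
\end{example}

\begin{example}
Let $K$ be the direct sum of $d$ copies of the gradient, so that $\mc M=\mc F^d$. Then $h^p(L_{a,k})=\Lambda_x^p\otimes L_{a,k}$, and the cokernel of $\beta_k$ has dimension
$$
\sum_{a\geq1}\binom D{2a-1}\binom{d+a-1}{a+k}\binom{a+k-1}{k}\,.
$$
The cocycles \eqref{eq:cs} are the Chern--Simons terms and anomalies of abelian gauge theory, cf.\ \cite{BBH}. For $D=3$, $d=1$, $a=2$, $k=0$, we get the helicity $\tint u\cdot\curl u$. In particular, every degree $a\leq(D+1)/2$ does occur.
\end{example}

\begin{example}
Let $D=3$ and $u=(\mathbf E,\mathbf B)$, and let $K=\left(\begin{smallmatrix}0&\curl\\-\curl&0\end{smallmatrix}\right)$ be the Hamiltonian operator of Maxwell's equations. The module $\mc N$ is free on $\Div\mathbf E$ and $\Div\mathbf B$, and $\mc M\simeq\mf m\otimes\mc F^2$, where $\mf m=(\partial_1,\partial_2,\partial_3)\subset\mc D$. The sequence $0\to\mf m\to\mc D\to\mc F\to0$ gives $h^p(\mf m^{\otimes n})\simeq\Lambda_x^{p-n}$ for $p\leq2$. For $p=n=2$, the generator $\sum dx_idx_j\,\partial_i\otimes\partial_j$ has coefficients in $\Lambda^2\mf m$.

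It follows that $\beta_k$ is bijective for $k\geq2$. The map $\beta_1$ is injective with a $3$-dimensional cokernel, given by the action of $\mf{sl}_2$ on the pair $(\mathbf E,\mathbf B)$. The map $\beta_0$ has a $2$-dimensional kernel, given by the two divergences. Its cokernel is $6$-dimensional, given by the components of $\tint\mathbf E$ and $\tint\mathbf B$.
\end{example}

The next theorem extends to all $D$ the vanishing of $\binom d{k+1}$ for $k\geq d$.

\begin{theorem}\label{thm:stable}
Let $\mc F=\mc C$ be algebraically closed, and let $\mc V$ be $K$-normal. Let $\mc T$ be the largest finite-dimensional submodule of $\mc M$, and let $d=\dim\mc T$. Consider the condition
\begin{equation}\label{eq:cond}
\dim\{y\in\mc M\mid\pi y=0\}<\infty\quad\text{for every $\pi\in\mc D$ of degree one.}
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{eq:cond} holds, then $\beta_k$ is an isomorphism
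$$
\tint\big(\mc Z\otimes\Lambda^k\mc M\big)\simeq H^k(\Omega^\bullet(\mc V),\delta_K)\qquad\text{for all }k\geq d+2D-2\,.
$$
\item For all $D$ and $d$ with $k=d+2D-3\geq0$, there is a skewadjoint $K$ with these invariants which satisfies \eqref{eq:cond}, and for which $\beta_k$ is not surjective.
\item If the entries of $K$ are homogeneous of the same degree and \eqref{eq:cond} fails, then $\beta_k$ is not surjective for any $k\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume \eqref{eq:cond}, and let $E=\mc M/\mc T$. By the snake lemma, the kernel on $E$ of an element $\pi$ of degree one is a finite-dimensional submodule. It is zero by the maximality of $\mc T$.

By \eqref{eq:split}, $L_{a,k}$ is a direct summand of $S^{a-1}\mc M\otimes\Lambda^{k+1}\mc M$. This module has a finite filtration with quotients
$$
Y\otimes S^{a-1-i}E\otimes\Lambda^{k+1-j}E\,,\qquad Y=S^i\mc T\otimes\Lambda^j\mc T\,,\quad j\leq d\,.
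$$
Each quotient is a direct summand of $Y\otimes E^{\otimes n}$ with $n\geq k+1-d$. If $k\geq d+2D-2$, then $n\geq2D-1$, and Proposition \ref{prop:depth} gives $h^p(L_{a,k})=0$ for all $p<D$. So (a) follows from Theorem \ref{thm:main}.

For (b) and (c), we use the following consequence of Nakayama's lemma. Give the $\partial_i$ positive degrees, and let $X$ be a graded module which is bounded below. If $h^{D-1}(X)=\Tor_1^{\mc D}(\mc F,X)$ vanishes, then $X$ is free. By Theorem \ref{thm:main}, it therefore suffices to find a direct summand $X$ of $L_{1,k}=\Lambda^{k+1}\mc M$ which is of this kind and is not free.

In (b), if $D=1$, take $K=\partial\cdot1_d$, for which $\Lambda^d\mc M=\mc F$. Let $D\geq2$ and $n=2D-2$. Let $K_0$ be the direct sum of $d$ copies of the column $(\partial_i)_{1\leq i\leq D}$ and $n$ copies of the column $(\partial_i-\partial_1^{2i-1})_{2\leq i\leq D}$. Its cokernel is $\mc F^d\oplus E_0^{\oplus n}$, where $E_0=\mc F[t]$ and $\partial_i$ acts as $t^{2i-1}$.

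The cokernel of a row with coprime entries is torsion free. Hence the cokernel of $K_0^*$ is a sum of torsion free modules and, if $D=2$, of copies of $E_0$. So the operator $K=\left(\begin{smallmatrix}0&K_0\\-K_0^*&0\end{smallmatrix}\right)$ satisfies \eqref{eq:cond}, with $\mc T=\mc F^d$.

The module $\Lambda^{d+n}\mc M$ has the direct summand $X=E_0^{\otimes n}=\mc F[t_1,\dots,t_n]$, which is graded if we let $\deg\partial_i=2i-1$. On $X$, the element $\partial_i$ acts as $\sum_jt_j^{2i-1}$. These $D$ polynomials vanish on the subspace $t_1+t_2=\dots=t_{n-1}+t_n=0$, of codimension $D-1$. So they do not form a regular sequence, and $X$ is not free.

In (c), the module $\mc M$ is graded and bounded below. An element $\pi$ with non-zero constant term is thus injective on $\mc M$. So there is a non-zero linear form $\pi$ in the $\partial_i$ whose kernel $\mc M'$ is infinite-dimensional. Since $\pi$ acts by a derivation, it kills the non-zero submodule $\Lambda^{k+1}\mc M'$ of $\Lambda^{k+1}\mc M$. Hence the latter is not free.
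\end{proof}

\appendix
\section{Koszul cohomology of tensor powers}

Here $\mc F=\mc C$ is algebraically closed, and we view $\mc D$ as the coordinate ring of the affine space $\mb A^D$. The tensor product of modules then corresponds to convolution on $\mb A^D$. The principle that high convolution powers are flat was established for morphisms which are dominant on each component by Glazer and Hendel \cite{GH}. We need a version for modules with small support.

We use two standard facts about depth.
\begin{enumerate}[(D1)]
\item Let $X$ be a finitely generated module over a commutative Noetherian ring, and let $f_1,\dots,f_D$ be elements of the ring. The Koszul cochain complex of $f_1,\dots,f_D$ on $X$ has no cohomology in degrees less than the infimum of $\depth X_{\mf p}$ over the primes $\mf p\supset(f_1,\dots,f_D)$ in the support of $X$ \cite[1.2.10, 1.6.17]{BH}.
\item Let $P\to Q$ be a local homomorphism of Noetherian local rings. Let $E$ be a finitely generated $P$-module, and let $X$ be a finitely generated $Q$-module which is flat over $P$. Then \cite[1.2.16]{BH}
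$$
\depth_Q(E\otimes_PX)=\depth_PE+\depth_Q(X/\mf m_PX)\,.
$$
\end{enumerate}

\begin{proposition}\label{prop:depth}
Let $E$ be a finitely generated module on which every element of $\mc D$ of degree one is injective. Let $Y$ be a finite-dimensional module, and let $n\geq1$. Then
$$
h^p(Y\otimes E^{\otimes n})=0\qquad\text{for }p<\min(D,\,n-D+1)\,.
$$
\end{proposition}

\begin{proof}
Using a composition series, we may assume that $Y$ is one-dimensional, with $\partial_i$ acting as a scalar $c_i$. Let $c=(c_1,\dots,c_D)$. The space $X=E^{\otimes n}$ is a finitely generated module over the coordinate ring $\mc O=\mc D^{\otimes n}$ of $(\mb A^D)^n$. Let $\sigma:(\mb A^D)^n\to\mb A^D$ be the sum map. Then $\Lambda_x\otimes Y\otimes X$ is the Koszul complex on $X$ of the components of $\sigma+c$.

By (D1), it suffices to show that
\begin{equation}\label{eq:goal}
\depth X_{\mf p}\geq\min(D,\,n-D+1)
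\end{equation}
for each prime $\mf p$ in the support of $X$ whose variety $Z$ lies in a fiber of $\sigma$.

Let $Z_j\subset\mb A^D$ be the closure of the $j$-th projection of $Z$, and let $\mf p_j\subset\mc D$ be its ideal. Let $e$ be the codimension of $Z$ in $\Pi=Z_1\times\dots\times Z_n$. Since $Z$ dominates each $Z_j$, a general point of $Z$ is a smooth point of $\Pi$.

Apply (D2) to $\mc D_{\mf p_j}\to\mc O_{\mf p}$ for $j=1,\dots,n$ in turn. The flat module at step $j$ is the localization of the current tensor product with $\mc D$ put in the $j$-th place. This step replaces the $j$-th factor $E$ by $\mc D/\mf p_j$, and it lowers the depth by $\depth E_{\mf p_j}$. After $n$ steps we arrive at the local ring of $\Pi$ along $Z$, which is regular of dimension $e$. Thus
\begin{equation}\label{eq:depth}
\depth X_{\mf p}=e+\sum_{j=1}^n\depth E_{\mf p_j}\,.
\end{equation}

If $\sigma|_\Pi$ is a submersion at a general point of $Z$, then $e\geq D$, and \eqref{eq:goal} holds. Otherwise, for a general point $(z_1,\dots,z_n)\in Z$, there is a non-zero linear form $\xi$ vanishing on all the tangent spaces $T_{z_j}Z_j$.

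Let $J$ be the set of indices $j$ with $\depth E_{\mf p_j}=0$. For $j\in J$, the prime $\mf p_j$ is associated to $E$, so it contains no element of degree one. Hence no non-zero linear form $\xi$ is constant on $Z_j$. As the characteristic is zero, the critical points of $\xi$ form a proper closed subset of the smooth locus of $Z_j$.

Consider the pairs $([\xi],z)\in\mb P^{D-1}\times\Pi$ such that $z$ is a smooth point and $\xi$ vanishes on all $T_{z_j}Z_j$. Projecting to $\mb P^{D-1}$, we see that they form a set of dimension at most $D-1+\dim\Pi-|J|$. Its image in $\Pi$ contains a dense open subset of $Z$, so $e\geq|J|-D+1$. The sum in \eqref{eq:depth} is at least $n-|J|$. Therefore $\depth X_{\mf p}\geq n-D+1$, which proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{BaDSK}

\bibitem[BaDSK]{BaDSK} B. Bakalov, A. De Sole, V.G. Kac, \emph{Computation of cohomology of Lie conformal and Poisson vertex algebras}, Selecta Math. 26 (2020); arXiv:1903.12059.

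\bibitem[BDSK]{BDSK} A. Barakat, A. De Sole, V.G. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Japan. J. Math. 4 (2009), 141--252.

\bibitem[BBH]{BBH} G. Barnich, F. Brandt, M. Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rep. 338 (2000), 439--569.

\bibitem[BDK]{BDK} F. Brandt, N. Dragon, M. Kreuzer, \emph{Completeness and nontriviality of the solutions of the consistency conditions}, Nuclear Phys. B 332 (1990), 224--249.

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CCS]{CCS} G. Carlet, M. Casati, S. Shadrin, \emph{Poisson cohomology of scalar multidimensional Dubrovin--Novikov brackets}, J. Geom. Phys. 114 (2017), 404--419.

\bibitem[Cas1]{Cas1} M. Casati, \emph{Higher order dispersive deformations of multidimensional Poisson brackets of hydrodynamic type}, arXiv:1710.08175.

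\bibitem[Cas2]{Cas2} M. Casati, \emph{A closed formula for the Poisson cohomology of scalar Dubrovin--Novikov brackets in arbitrary dimension}, arXiv:2611.00531.

\bibitem[DSK]{DSK} A. De Sole, V.G. Kac, \emph{The variational Poisson cohomology}, Japan. J. Math. 8 (2013), 1--145; arXiv:1106.0082.

\bibitem[DSK2]{DSK2} A. De Sole, V.G. Kac, \emph{Essential variational Poisson cohomology}, Comm. Math. Phys. 313 (2012), 837--864.

\bibitem[DHTV]{DHTV} M. Dubois-Violette, M. Henneaux, M. Talon, C.-M. Viallet, \emph{General solution of the consistency equation}, Phys. Lett. B 289 (1992), 361--367.

\bibitem[DTV]{DTV} M. Dubois-Violette, M. Talon, C.-M. Viallet, \emph{B.R.S. algebras. Analysis of the consistency equations in gauge theory}, Comm. Math. Phys. 102 (1985), 105--122.

\bibitem[Get]{Get} E. Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. 111 (2002), 535--560.

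\bibitem[GH]{GH} I. Glazer, Y.I. Hendel, \emph{On singularity properties of convolutions of algebraic morphisms}, Selecta Math. 25 (2019).

\bibitem[Kna]{Kna} B. Knaepen, \emph{Local BRST cohomology for $p$-form gauge theories}, arXiv:hep-th/9912021.

\bibitem[Sav]{Sav} A. Savoldi, \emph{On deformations of one-dimensional Poisson structures of hydrodynamic type with degenerate metric}, arXiv:1410.3361.

\bibitem[Ver]{Ver} A. Verbovetsky, \emph{Notes on the horizontal cohomology}, Contemp. Math. 219 (1998), 211--231.

\end{thebibliography}

\end{document}
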